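# Statistical Dependence and the Optimal Measurement of Relaxation Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistical dependence method extracts a relaxation time from the scatter of averages over independent Monte Carlo runs. It is exact only for single-exponential relaxation. We extend it to arbitrary multi-exponential relaxation and prove that the extension is asymptotically optimal. Let $M$ be the total simulation time in units of the relaxation time $\tau$, let $\kappa=\pi^{-1}\log M$, and let the slowest mode have weight at least $a$. With runs of length $T\tau$, $T\le\kappa$, the smallest attainable worst-case relative error in $\tau$ is
$$(1+o(1))\,\frac{\operatorname{arcosh}^2(a^{-1/2})}{T(2\kappa-T)} .$$
Runs longer than $\kappa\tau$ bring no further gain. We also find the optimal error for the integrated relaxation time, up to powers of $\log M$. It reaches the level $M^{-1/2}$ at the same run length $\kappa\tau$.

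## 1 Introduction

Equilibrium determinations of the dynamical critical exponent $z$ rest on measuring the relaxation time $\tau$ at several system sizes. Kikuchi, Ito and Okabe [1,2], refining an observation of Müller-Krumbhaar and Binder [3], obtain it from the variance of run averages through the *statistical dependence time* $\tau_{\rm dep}$. No time-displaced correlation function is needed. Their inversion formula assumes a single exponential. For several modes it returns an effective time $\tau_{\rm eff}$, whose systematic error remains however many runs are made.

Several other approaches are available.

- Estimators of the whole transition matrix [4] need more samples than there are states.
- Power iteration [5] and the Lanczos–Prony methods [6,7] converge quickly when the second mode is well separated from the first. The Chebyshev convergence bound used in [6] refers to exact data.
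- For the integrated time there are shape-constrained estimators [8] and estimators that pool several chains [9].
- In lattice field theory, spectral quantities are bounded by optimizing over all positive spectra that fit the data [10].
- Brown and Grabovsky [11] found the optimal exponent for extrapolating a noisy completely monotone function, with no lower bound on its decay rates.

To our knowledge, these works do not determine the best accuracy for $\tau$ when the data are noisy and the faster modes are arbitrary, or how that accuracy depends on the run length.

This paper answers both questions, including the constant. Section 2 describes the method and states the results. Section 3 examines how much a finite time window reveals about later times. Sections 4 and 5 treat the relaxation time and the integrated relaxation time. The results concern the measurement method; we report no simulations and no new value of $z$.

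## 2 The Statistical Dependence Time with Many Modes

Consider a stationary reversible Markov chain, measured at unit intervals, whose transition operator is nonnegative on $L^2$. This covers continuous-time reversible dynamics, random-site heat-bath updating, and any reversible chain measured after every second step. Define $\tau$ by requiring that the operator have norm $e^{-1/\tau}$ on functions of mean zero.

The normalized autocorrelation of a quantity $Q$ of variance $\sigma^2$ is $\int e^{-uk}\nu(du)$, where $\nu$ is a probability measure on $[1/\tau,\infty]$. Let $\sigma^2v_\nu(k)$ be the variance of the average of $k$ successive measurements. As in [1],
$$\tau_{\rm dep}(k)=\frac k2\,v_\nu(k)=\frac12\int\left[\frac{1+\Lambda}{1-\Lambda}-\frac{2\Lambda(1-\Lambda^k)}{k(1-\Lambda)^2}\right]\nu(du),\qquad \Lambda=e^{-u}. \tag{1}$$
The integrated relaxation time is $\tau_{\rm int}=\tau_{\rm dep}(\infty)$.

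The data are the values of $Q$ in $N\ge1$ independent equilibrium runs of $n$ measurements each. Fix $K\ge3$. For $0\le a<1$, let $\mathcal C_a$ be the class of chains and quantities such that:

1. $\tau_0\le\tau\le2\tau_0$, where $\tau_0$ is a known rough scale;
2. ${\rm E}(Q-{\rm E}Q)^4\le K\sigma^4$;
3. $\nu(\{1/\tau\})\ge a$.

Nothing is assumed about the faster modes. Put
$$M=\frac{Nn}{\tau_0},\qquad \kappa=\frac{\log M}{\pi},\qquad T=\min\Big(\frac n\tau,\kappa\Big).$$
All limits are taken as $M\to\infty$, with $n\ge2\tau_0$ and $\tau_0\ge\kappa^4$. The last condition asks that measurements be frequent on the scale of $\tau$, which can always be arranged in continuous time. The letters $c,C$ denote positive constants that may depend on parameters fixed before this limit.

The errors are expressed through
$$S=T(2\kappa-T),\qquad A=\operatorname{arcosh}(a^{-1/2}),\qquad R=A^2/S,$$
$$\Phi=\sqrt{T(\kappa-T)}+\kappa\arcsin\sqrt{T/\kappa}.$$

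**The method.** Let
$$\ell=\min(n,\lceil2\kappa\tau_0\rceil),\qquad p=\lfloor\tau_0/\kappa^4\rfloor,\qquad\varepsilon=\kappa^4M^{-1/2}.$$
Cut every run into blocks of length $\ell$, discarding any remainder. Let $s^2(k)$ be the empirical variance, over all blocks, of the average of the first $k$ measurements in a block. Put $\hat v(k)=s^2(k)/s^2(1)$, so that $k\hat v(k)/2$ estimates $\tau_{\rm dep}(k)$ in the manner of [1].

Call a pair $(\tau',\nu')$ *$a$-admissible* if $\tau'\in[\tau_0,2\tau_0]$, if $\nu'$ is a probability measure on $[1/\tau',\infty]$ with mass at least $a$ at $1/\tau'$, and if
$$|v_{\nu'}(k)-\hat v(k)|\le\varepsilon\qquad\text{for all multiples $k$ of $p$ in }[1,\ell]. \tag{2}$$
For each $\tau'$ these conditions are linear in $\nu'$, and the admissible pairs form a compact set. We use three estimators:

1. $\hat\tau$ is the midpoint between the smallest and the largest $a$-admissible $\tau'$.
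2. $\hat\tau_-$ is the smallest $0$-admissible $\tau'$.
3. $\hat\tau_{\rm int}$ is the smallest integrated time of a measure that is $0$-admissible with $\hat\tau_-$.

If no pair is admissible, the output is $\tau_0$. Optimizing over all spectra that fit is the idea of [10]. Measuring the error by the largest ambiguity among them follows Donoho and Liu [12].

**Theorem 1.** *Fix $0<a<1$ and $0<\eta<1$.*

*(i) Uniformly over $\mathcal C_a$, with probability tending to one,*
$$|\hat\tau/\tau-1|\le(1+\eta)R,\qquad 0\le1-\hat\tau_-/\tau\le(2+\eta)R .$$

*(ii) Every estimator $\tilde\tau$ based on the data satisfies*
$$\liminf\ \sup_{\mathcal C_a}\ {\rm P}\big(|\tilde\tau/\tau-1|>(1-\eta)R\big)\ge\tfrac12 .$$

Since $\hat\tau_-$ does not use $a$, ignorance of $a$ costs at most a factor of two.

**Theorem 2.** *There is a constant $C$ with the following properties.*

*(i) Uniformly over $\mathcal C_0$, with probability tending to one, $|\hat\tau_{\rm int}-\tau_{\rm int}|\le\kappa^Ce^{-\Phi}\tau$.*

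*(ii) Every estimator $\tilde\tau_{\rm int}$ based on the data satisfies*
$$\liminf\ \sup_{\mathcal C_0}\ {\rm P}\big(|\tilde\tau_{\rm int}-\tau_{\rm int}|>\kappa^{-C}e^{-\Phi}\tau\big)\ge\tfrac12 .$$

**The true pair is admissible.** Normalize $Q$ to mean zero and variance one. There are $J\ge M/(6\kappa)$ blocks. Let $Y$ be any function of a block. Since $\ell\ge\tau$, its values on blocks $i<j$ of one run have covariance at most $e^{-(j-i-1)}{\rm Var}\,Y$ in absolute value. Its average over all blocks therefore has variance at most $5\,{\rm Var}\,Y/J$.

Take for $Y$ a partial block average or its square. Then ${\rm Var}\,Y\le K$ by Jensen's inequality. Only $O(\kappa^5)$ values of $k$ are used. By Chebyshev's inequality, all these empirical moments lie within $\varepsilon/10$ of their expectations, except with probability $O(\kappa^6/(M\varepsilon^2))=O(\kappa^{-2})$. Outside that event, the true $\nu$ satisfies (2).

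We shall also need the stability of $S$ and $\Phi$. For $T\le\kappa$,
$$\partial_\kappa\Phi=\arcsin\sqrt{T/\kappa},\qquad\partial_T\Phi=\sqrt{(\kappa-T)/T}.$$
It follows that

> $(*)$ changing $\kappa$ by $O(\log\kappa)$ and $n/\tau$ by $O(1/\kappa)$ changes $\Phi$ by $O(\log\kappa)$, and changes $S$ by a factor $1+o(1)$.

Note also that $T\ge1$, $S\ge\kappa T$ and $e^{-\Phi}\ge e^{-\pi\kappa/2}=M^{-1/2}$.

## 3 Continuation beyond the Run Length

From now on we fix $\tau\in[\tau_0,2\tau_0]$ and use it as the unit of time. Thus $\Delta=1/\tau$, $t=k\Delta$, and spectral measures are written in the rate $\lambda=\tau u\ge1$. The central function is
$$h(t)=\sqrt{t^2-T^2}+\kappa\arcsin\frac Tt,\qquad h'(t)=\frac{t^2-\kappa T}{t\sqrt{t^2-T^2}} . \tag{3}$$
On $[T,\infty)$ its minimum is $\Phi$, attained at $t_*=\sqrt{\kappa T}$. The second term of $h$ gives the exponent of [11]. The first term accounts for the constraint $\lambda\ge1$.

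### 3.1 What the data determine

**Lemma 1.** *Let $q=\lceil3\kappa\rceil$ and $s>0$. Let $W$ be analytic in ${\rm Re}\,t>0$, with $|W|\le Cs^2$ on the disc $|t-3s/4|\le5s/8$. Suppose $|W|\le\delta s^2$ on a subset of $[s/2,s]$ that comes within $s/(8q^2)$ of every point of that interval. Then*
$$|W^{(j)}(s)|\le C\kappa^{2j}s^{2-j}(\delta+e^{-2\kappa}),\qquad j=0,1,2 .$$

*Proof.* Let $P$ be the Taylor polynomial of degree $q$ at $3s/4$. On $[s/2,s]$, Cauchy's estimates give
$$|(W-P)^{(j)}|\le Cq^j(2/5)^qs^{2-j}\le Ce^{-2\kappa}s^{2-j}.$$
Markov's inequality on this interval reads $\max|P'|\le(4q^2/s)\max|P|$. Hence $\max|P|$ is at most twice the maximum over the given subset. Two more applications of Markov's inequality finish the proof. ∎

**Lemma 2.** *Let $0<T\le\kappa$. Suppose $D$ is analytic in ${\rm Re}\,t>0$, with $|D(t)|\le2e^{-{\rm Re}\,t}$ there and $|D|\le2e^{-\pi\kappa/2}$ on $(0,T]$. Then $|D(t)|\le2e^{-h(t)}$ for $t\ge T$.*

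*Proof.* The function $h$ is analytic in $\Omega=\{{\rm Re}\,t>0\}\setminus(0,T]$, and ${\rm Re}(h-t)$ is bounded there. The real part of the square root vanishes on $\partial\Omega$. The real part of the arcsine is $0$ on the imaginary axis and $\pi/2$ on the slit. So $\log|D/2|+{\rm Re}\,h$ is subharmonic, bounded above, and nonpositive on the boundary except possibly at $0$ and $\infty$. The extended maximum principle applies. ∎

To use these lemmas, let $\omega(y)=(y/2)^2/\sinh^2(y/2)\in[0,1]$ and
$$W_\nu(t)=\int\left[\frac\Delta2\coth\Big(\frac{\lambda\Delta}2\Big)\,t-\omega(\lambda\Delta)\frac{1-e^{-\lambda t}}{\lambda^2}\right]\nu(d\lambda).$$
Equation (1) gives
$$W_\nu(k\Delta)=\tfrac12(k\Delta)^2v_\nu(k),\qquad W_\nu'(\infty)=\frac{\tau_{\rm int}}\tau,\qquad W_\nu''(t)=\int e^{-\lambda t}\omega(\lambda\Delta)\,\nu(d\lambda). \tag{4}$$
Moreover $W_\nu(0)=0$ and $0\le W_\nu'(0)\le\Delta/2$. Hence $|W_\nu(t)|\le(\Delta|t|+|t|^2)/2$ in the right half-plane.

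Suppose two probability measures $\nu,\nu'$ on $[1,\infty]$ both satisfy (2). Put $W=W_\nu-W_{\nu'}$ and $D=W''$. The grid in (2) has spacing at most $\kappa^{-4}$ in these units, and $\ell\Delta\ge T$. Lemma 1, with $\delta=\varepsilon$, therefore gives
$$|W'(s)|+|D(s)|\le C\kappa^8M^{-1/2}\qquad(1/\kappa\le s\le T). \tag{5}$$
Now apply Lemma 2 to $D(\cdot+1/\kappa)$, with parameters $\kappa_1=\kappa-C\log\kappa$ and $T_1=\min(T-1/\kappa,\kappa_1)$. Writing $h_1$ for (3) with these parameters, we get
$$|D(t+1/\kappa)|\le2e^{-h_1(t)}\qquad(t\ge T_1). \tag{6}$$

### 3.2 What the data cannot determine

The next lemma shows that Lemma 2 is sharp up to powers of $\kappa$. Its proof discretizes an equilibrium measure, as is customary in weighted potential theory [13].

**Lemma 3.** *For $1\le T\le\kappa$ there is a Blaschke product $B(t)=\prod_{j\ge0}\frac{t-x_j}{t+x_j}$, with $0<x_j\le T$, such that:*

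*(a) $e^{-t}|B(t)|\le C\kappa^4e^{-\pi\kappa/2}$ for $0<t\le T$, and for all $t>0$ if $T=\kappa$;*

*(b) $e^{-t}B(t)\ge e^{-h(t)}(t-T)/(t+T)$ for $t>T$;*

*(c) $2\sum_jx_j\le S/2+2T$.*

*Proof.* On $(0,T)$ define
$$\rho(x)=\frac{\kappa T-x^2}{\pi x\sqrt{T^2-x^2}}\ge0,\qquad g(t,x)=\log\Big|\frac{t+x}{t-x}\Big|,\qquad U(t)=\int g(t,x)\rho(x)\,dx .$$
Then $\int2x\rho\,dx=S/2$. For $t>T$,
$$U'(t)=-\frac2\pi\int_0^T\frac{\kappa T-x^2}{(t^2-x^2)\sqrt{T^2-x^2}}\,dx=h'(t)-1 .$$
Both $U$ and $h-t$ vanish at infinity, so $U=h-t$ for $t>T$. By harmonic continuation, $U={\rm Re}(h-t)$ in $\Omega$. Approaching the slit vertically, monotone convergence gives $U(t)=\pi\kappa/2-t$ on $(0,T]$.

Define $x_j$ by $\int_{x_j}^T\rho=j$. Each cell $I_j=[x_{j+1},x_j]$ has mass one. Therefore $\sum_{j\ge1}x_j\le\int x\rho\,dx$, which is (c).

The function $g(t,\cdot)$ increases up to $t$ and decreases after it. For each cell not containing $t$ in its interior, $\int_{I_j}g\rho$ is thus at most the value of $g$ at the endpoint nearer to $t$. These endpoints are distinct, unless $t$ is a zero of $B$, in which case (a) is trivial. Hence
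$$-\log|B(t)|\ge U(t)-\int_Ig\rho,$$
where $I$ is the cell containing $t$. The last term is absent for $t>T$. Otherwise Jensen's inequality gives
$$\int_Ig\rho\le4\log\Big(1+\int_0^T(e^{g/4}-1)\rho\,dx\Big)\le4\log(C\kappa).$$
For the last bound use $\rho\le\kappa T/(\pi x\sqrt{T^2-x^2})$. On $x<T/2$, substitute $x=ty$ and note that $\int_0^\infty\big(|\tfrac{1+y}{1-y}|^{1/4}-1\big)\,dy/y<\infty$. On $x>T/2$, the singularities have orders $1/4$ and $1/2$, so Hölder's inequality gives a bound uniform in $t/T$.

This proves (a), because $h\ge\pi\kappa/2$ on $[T,\infty)$ when $T=\kappa$. For $t>T$, the opposite endpoints of the cells give $-\log B(t)\le U(t)+g(t,T)$, which is (b). ∎

Below, $B$ always denotes this product for the parameters $\kappa_2=\kappa+7\log\kappa$ and $T_2=\min(n/\tau,\kappa_2)$. We write $S_2,h_2$ for the corresponding quantities. By (a), for large $M$,
$$e^{-t}|B(t)|\le\kappa^{-5}M^{-1/2}\qquad(0<t\le n/\tau). \tag{7}$$
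On the imaginary axis, $B(iy)=\exp\big(2i\sum_j\arctan(x_j/y)\big)$.

**Lemma 4.** *Let $\nu_0,\nu_1$ be probability measures on $[1,\infty)$, each with mass at least a fixed $\beta>0$ at $\lambda=2$. Suppose $D(t)=\int e^{-\lambda t}(\nu_0-\nu_1)(d\lambda)$ satisfies*
$$|D(t)|\le C\min(1,|t|^2)e^{-{\rm Re}\,t}\quad({\rm Re}\,t>0),\qquad |D(t)|\le C\kappa^{-5}M^{-1/2}t^2\quad(0<t\le n/\tau).$$
*Then the data from the two centred stationary Gaussian sequences with these spectral measures have total variation distance tending to zero.*

*Proof.* Use Lemma 1 for $t\le4\kappa$ and Cauchy's estimates for larger $t$. They give $D(0)=D'(0+)=0$ and
$$|D|+|D'|+|D''|\le e_*(t):=C\kappa^{-1}M^{-1/2}\min(1,e^{4\kappa-t})\qquad\text{on }(0,n/\tau].$$
Let $\Sigma_0,\Sigma_1$ be the covariance matrices of one run, and let $\Xi=\Sigma_0-\Sigma_1$. Both matrices dominate $\beta\Sigma_*$, where $\Sigma_*=(r^{|i-j|})$ and $r=e^{-2\Delta}$. We have $\Sigma_*^{-1}=V^{\sf T}V$, where
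$$(Vx)_1=x_1,\qquad(Vx)_i=\frac{x_i-rx_{i-1}}{\sqrt{1-r^2}}\quad(i\ge2).$$
The symmetrized relative entropy of one run is
$$\tfrac12{\rm tr}(\Xi\Sigma_0^{-1}\Xi\Sigma_1^{-1})\le\tfrac12\beta^{-2}\|V\Xi V^{\sf T}\|_{\rm HS}^2 .$$

Write $d_k=D(|k|\Delta)$. For $i,j\ge2$ and $k=i-j$, the entry of $V\Xi V^{\sf T}$ is
$$\frac{(1-r)^2d_k-r(d_{k+1}-2d_k+d_{k-1})}{1-r^2}=O\big(\Delta\,e_*(|k|\Delta)\big).$$
This includes $k=0$, because $D(|t|)$ is continuously differentiable. The entries of the first row and column are $O(\sqrt\Delta\,e_*(j\Delta))$. The squared norm is therefore $O(n\Delta/(\kappa M))$.

For $N$ runs the relative entropy is $O(1/\kappa)$, and Pinsker's inequality concludes the proof. ∎

Such sequences can be realized within our classes. Replace $\nu_i$ by a nearby finitely supported measure $\sum_jw_j\delta_{\lambda_j}$, keeping its lowest rate and the atom there. At fixed $n$ and $N$, this changes the law of the data and $\tau_{\rm int}$ by as little as we wish. Take $Q=\sum_j\sqrt{w_j}X_j$, where the $X_j$ are independent standard Gaussian autoregressive chains with coefficients $e^{-\lambda_j\Delta}$. By Mehler's formula, the product chain is reversible and nonnegative, with relaxation time $\tau/\min_j\lambda_j$. The kurtosis of $Q$ is $3$.

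Lemma 4 gives lower bounds by Le Cam's two-point argument. If the intervals in which an estimate counts as successful are disjoint for the two chains, then the two failure probabilities sum to at least $1-o(1)$.

## 4 The Relaxation Time

We use the following form of the Phragmén–Lindelöf principle, obtained by applying it in two quadrants:

> (PL) A function analytic and of exponential type in the right half-plane, and bounded on the imaginary and positive real axes, is bounded.

The next lemma is a scalar version of the known equivalence between Gaussian decay and finite propagation speed [14].

**Lemma 5.** *Let $m$ be a finite signed measure on $[0,\infty)$, let $d\ge0$ and $\xi>0$, and put*
$$E(\theta)=\int e^{-\mu\theta}m(d\mu),\qquad F(x)=\int\cos\big(x\sqrt{\mu-d}\big)\,m(d\mu).$$
*Then $F=0$ on $[0,\xi]$ if and only if $E(\theta)=O(e^{-\xi^2/4\theta})$ as $\theta\downarrow0$.*

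*Proof.* We have $|F(x)|\le Ce^{x\sqrt d}$ and
$$e^{d\theta}E(\theta)=(\pi\theta)^{-1/2}\int_0^\infty e^{-x^2/4\theta}F(x)\,dx .$$
The range $x>\xi$ contributes $O(e^{-\xi^2/4\theta})$. This proves one direction.

Conversely, the bound on $E$ shows that $\int_0^\xi e^{w(\xi^2-x^2)}F(x)\,dx$ is bounded for $w>0$. This entire function of exponential type is also bounded for ${\rm Re}\,w\le0$, and it tends to zero as $w\to-\infty$. By (PL) and Liouville's theorem it vanishes identically. Hence $F=0$ on $[0,\xi]$. ∎

### 4.1 Proof of Theorem 1(i)

Suppose $\nu$ and $\nu'$ both satisfy (2). Let $\nu$ be supported on $[1,\infty]$ with $\nu(\{1\})\ge a$, and let $\nu'$ be supported on $[1+\delta,\infty]$. We claim that, uniformly,
$$\delta\le(2A^2+o(1))/S. \tag{8}$$

Take a sequence of such pairs with $M\to\infty$ and $\delta S\ge d$, where $d>0$ is fixed. Multiply both measures by $\omega(\lambda\Delta)$ and change variable to $\mu=S(\lambda-1)$. Along a subsequence they converge vaguely to measures $m_0,m_1$ of mass at most one. Since $\omega(\Delta)\to1$, we have $m_0\ge a\delta_0$. The measure $m_1$ is supported on $[d,\infty)$.

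By (4), the Laplace transform of $m=m_0-m_1$ is $E(\theta)=\lim e^{S\theta}D(S\theta)$. For fixed $\theta>0$, the ratio $S\theta/T$ tends to infinity. Expanding (3) and using $(*)$, at $t=S\theta-1/\kappa$ we obtain
$$h_1(t)-t=(1+o(1))\frac{\kappa_1T_1-T_1^2/2}{t}\longrightarrow\frac1{2\theta}.$$
So (6) gives $|E(\theta)|\le2e^{-1/(2\theta)}$, and Lemma 5 gives $F(\sqrt2)=0$.

The integrand of $F(\sqrt2)$ equals $\cosh\sqrt{2d}$ at $\mu=0$. It is at least $-1$ everywhere, and at most $1$ on $[d,\infty)$. Hence
$$0\ge a\cosh\sqrt{2d}-(1-a)-1,\qquad\text{that is,}\qquad\cosh\sqrt{2d}\le\frac2a-1=\cosh2A .$$
Thus $d\le2A^2$, which proves (8).

Apply (8) to the two extreme $a$-admissible pairs, using the larger time as the unit. Their ratio tends to one, so $R$ takes asymptotically the same value throughout the interval between them. With probability tending to one, the true $\tau$ lies in this interval. The midpoint then has relative error at most $(1+o(1))R$. Applying (8) to the true pair and a pair attaining $\hat\tau_-$ gives the second assertion. ∎

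### 4.2 Proof of Theorem 1(ii)

We first construct a nearly extremal limiting measure. We then correct it at finite $M$ by means of $B$.

**The limiting measure.** Fix $0<\alpha<2A$ and $b>\sqrt2$, and put $d=\alpha^2/b^2$. This number can be taken arbitrarily close to $2A^2$. The Fourier series of $\cosh\alpha y$ on $[-1,1]$ is
$$\cosh\alpha y=\sum_{j\in\mathbb Z}(-1)^jw_j\cos j\pi y,\qquad w_j=\frac{\alpha\sinh\alpha}{\alpha^2+j^2\pi^2}. \tag{9}$$
In particular $w_0\ge1$. Taking $y=0$ and $y=1$ gives $1+\sum_{j\ {\rm odd}}w_j=\cosh^2(\alpha/2)<1/a$.

For small $\gamma>0$, let $\chi(\zeta)=(\sin\gamma\zeta/\gamma\zeta)^8$ and
$$m_*=\chi(i\alpha)\,\delta_0-\sum_{j\in\mathbb Z}(-1)^jw_j\,\chi(j\pi)\,\delta_{d+j^2\pi^2/b^2}.$$
The function $\chi$ is an average of $\cos y\zeta$ over $|y|\le8\gamma$. By (9), the function $F$ of $m_*$ therefore vanishes on $[0,\xi]$, where $\xi=b(1-8\gamma)$. The fourth moment of $|m_*|$ is finite.

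Now put
$$m=a\big(m_*+\gamma\,m_**e^{-\mu}d\mu\big),$$
where the second star denotes convolution. This multiplies the Laplace transform by $a(1+\gamma/(1+\theta))$. Fix $\gamma$ so small that $\xi>\sqrt2$ and the positive part of $m$ has mass less than one. Then:

- $m(\{0\})\ge a$ and $m(\{d\})\le-a$;
- on $(0,d)$, $m$ has a density bounded below by a positive constant;
- its Laplace transform satisfies $E(\theta)=O(e^{-\xi^2/4\theta})$ as $\theta\downarrow0$, by Lemma 5.

The last property forces the moments of orders $0,\dots,3$ to vanish. So, in the closed right half-plane,
$$|E(\theta)|\le C\min(1,|\theta|^4),\qquad|E'(\theta)|\le C\min(1,|\theta|^3). \tag{10}$$
Fix $c_0\in(1/2,\xi^2/4)$. Applying (PL) to $(1+w)^2e^{c_0w}E(1/w)$ gives
$$|e^{c_0/\theta}E(\theta)|\le C\min(1,|\theta|^2). \tag{11}$$

**The correction.** Let $y_j=x_j/S_2$ and $c_M=2\sum_jy_j$. By Lemma 3(c), $c_M\le c_0$ for large $M$, so (11) holds with $c_M$ in place of $c_0$. Also
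$$\vartheta:=\sum_jy_j^3\le C(T_2/S_2)^2\le C\kappa^{-2}.$$
Define
$$\tilde E(\theta)=B(S_2\theta)\,e^{c_M/\theta}E(\theta).$$
The difference $H=\tilde E-E$ is bounded and analytic in the right half-plane. On the imaginary axis, $H(iy)=E(iy)(e^{i\varphi(y)}-1)$, where
$$\varphi(y)=2\sum_j\Big(\arctan\frac{y_j}y-\frac{y_j}y\Big),\qquad|\varphi|\le\frac{\vartheta}{|y|^3},\qquad|\varphi'|\le\frac{2\vartheta}{y^4}.$$
By (10), both $H(iy)$ and its derivative are bounded by $C\vartheta\min(1,|y|^{-3})$.

By the Paley–Wiener theorem, $H$ is the Laplace transform of a real function $f$ on $[0,\infty)$. Fourier inversion gives $\|f\|_\infty\le C\vartheta$. The Cauchy–Schwarz and Plancherel inequalities give
$$\|f\|_1\le C\big(\|H(i\cdot)\|_2+\|H'(i\cdot)\|_2\big), \tag{12}$$
so $\|f\|_1\le C\vartheta$ as well.

The measure $\tilde m=m+f\,d\mu$ has transform $\tilde E$ and total mass zero. It has the same atoms as $m$. For large $M$ it is nonnegative on $[0,d)$, and its positive and negative parts have equal mass at most $1-\beta$, for a fixed $\beta>0$.

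**The two chains.** Take $\tau=2\tau_0$. Map the positive and negative parts of $\tilde m$ to the variable $\lambda=1+\mu/S_2$. Complete each to a probability measure by adding the same mass at $\lambda=2$. The resulting measures $\nu_0,\nu_1$ have lowest rates $1$ and $1+d/S_2$, each carrying weight at least $a$. The difference of their transforms is
$$D(t)=e^{-t}B(t)\,e^{c_MS_2/t}E(t/S_2).$$
By (7) and (11), Lemma 4 applies.

The two relaxation times have ratio $1+d/S_2$, and $S_2/S\to1$ by $(*)$. Choose $d>2(1-\eta)A^2$. For large $M$, the intervals of relative half-width $(1-\eta)R$ around the two times are then disjoint. This proves (ii). ∎

## 5 The Integrated Relaxation Time

### 5.1 Proof of Theorem 2(i)

When the true pair is admissible, $\hat\tau_-\le\tau$. The true measure and the fitted one are then both supported on $\lambda\ge1$. With $s=T_1+1/\kappa$, equations (4)–(6) give
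$$\frac{|\hat\tau_{\rm int}-\tau_{\rm int}|}\tau\le|W'(s)|+\int_s^\infty|D|\,dt\le C\kappa^8M^{-1/2}+2\int_{T_1}^\infty e^{-h_1(t)}dt .$$
By $(*)$, $h_1\ge\Phi-C\log\kappa$ throughout the range of integration. For $t\ge3\kappa$ we use $h_1(t)\ge t-\kappa$ instead. Since $e^{-\Phi}\ge M^{-1/2}\ge e^{-2\kappa}$, the right side is at most $\kappa^Ce^{-\Phi}$. ∎

### 5.2 Proof of Theorem 2(ii)

Let
$$H(t)=B(t)\frac{t^2}{(1+t)^4}.$$
By Lemma 3(c), $|B'(iy)|\le2\sum_jx_j/y^2\le C\kappa^2/y^2$. The Paley–Wiener theorem and (12) show that $H$ is the transform of a real function $f$ with $\int f=0$ and $\|f\|_1\le C\kappa^2$.

Choose $\gamma=c\kappa^{-2}$ so that $\gamma\|f\|_1\le1$. Shift the positive and negative parts of $\gamma f$ to $[1,\infty)$. Complete each to a probability measure by dividing the remaining mass equally between $\lambda=1$ and $\lambda=2$.

The two measures have the same relaxation time, and their transforms differ by $D=\gamma e^{-t}H$. By (7), Lemma 4 applies. Their integrated times differ by $\tau\Delta\sum_{k\ge1}D(k\Delta)$.

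Suppose first that $n/\tau<\kappa$, so that $T_2=T$. We split the sum.

- The terms with $k\le n$ contribute at most $C\gamma\kappa^{-5}M^{-1/2}$ in absolute value to $\Delta\sum_k D(k\Delta)$, by (7).
- All later terms are positive, since $B>0$ beyond $T$.
- Beyond its minimum point $t_*$, the function $h_2$ has derivative at most one. By Lemma 3(b) and $(*)$, the terms with $k\Delta\in[t_*+1,t_*+2]$ contribute at least $\gamma\kappa^{-C_1}e^{-\Phi}$, for some constant $C_1>0$.

If $e^{-\Phi}\ge\kappa^{C_1}M^{-1/2}$, which forces $n/\tau<\kappa$, the positive terms dominate. The integrated times then differ by at least $\kappa^{-C}e^{-\Phi}\tau$.

If instead $e^{-\Phi}<\kappa^{C_1}M^{-1/2}$, repeat the construction with $B$ replaced by the constant $\kappa^{-5}M^{-1/2}$. All terms are now positive. The difference is at least $c\kappa^{-7}M^{-1/2}\tau\ge\kappa^{-C}e^{-\Phi}\tau$.

In both cases the two-point argument proves (ii), after enlarging $C$. ∎

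## 6 Conclusions

We have determined the worst-case accuracy of relaxation-time measurements as a function of the run length. The entries below hold up to a factor $1+o(1)$ in the second column and up to powers of $\log M$ in the third, except where an $o(1)$ is shown.

| Run length | Relative error in $\tau$ | Error in $\tau_{\rm int}$, divided by $\tau$ |
|---|---|---|
| $T$ fixed | $\dfrac{\pi A^2}{2T\log M}$ | $\exp\big[-(2+o(1))\sqrt{T\log M/\pi}\,\big]$ |
| $T=b\kappa$, $0<b<1$ | $\dfrac{\pi^2A^2}{b(2-b)\log^2M}$ | $M^{-[\sqrt{b(1-b)}+\arcsin\sqrt b\,]/\pi}$ |
| $n\ge\kappa\tau$, including one long run | $\dfrac{\pi^2A^2}{\log^2M}$ | $M^{-1/2}$ |

These errors can be compared with those of the earlier methods.

**The effective time of [1].** Take weight $a$ on the slowest mode and the rest on instantaneous modes. Put $\psi(x)=1-(1-e^{-x})/x$. For large $\tau$, the effective time solves
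$$\tau_{\rm eff}\,\psi(n/\tau_{\rm eff})=a\tau\,\psi(n/\tau).$$
Since $\psi(x)$ increases and $\psi(x)/x$ decreases, $\tau_{\rm eff}<a\tau=\tau_{\rm int}$. The relative shortfall from $\tau_{\rm int}$ decays only as $(1-a)\tau/n$ and does not depend on $N$. The estimators of Section 2 converge to both $\tau$ and $\tau_{\rm int}$ even when $n/\tau$ stays fixed.

**The logarithmic slope of the correlation function.** At lag $t\tau$, a second mode of weight $1-a$ and rate $(1+1/t)/\tau$ produces the relative bias $(1-a)/[(ae+1-a)t]$. The signal falls below the noise near $t=\frac12\log M$, which limits this method to order $1/\log M$. Theorem 1 achieves order $1/\log^2M$. It also shows that no analysis of the same data, including Lanczos or Prony analysis, can improve the constant over $\mathcal C_a$.

**Truncated sums.** Cutting the autocorrelation sum at $T\tau$ leaves a tail of order $e^{-T}\tau$. Reaching $M^{-1/2}$ this way requires $T\approx\frac12\log M$. By Theorem 2, the necessary and sufficient length is $T\approx\frac1\pi\log M$.

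For the zero-field Ising magnetization under random-site heat-bath updating, the moment condition holds with $K=3$ by the Lebowitz inequality [15]. Suppose the slowest mode has weight at least $a$ at two sizes $L<L'$. Theorem 1 then determines the finite-size exponent $\log(\tau_{L'}/\tau_L)/\log(L'/L)$ to within $(1+o(1))(R_L+R_{L'})/\log(L'/L)$, whatever the faster modes are.

The results have limits. They are asymptotic, and the corrections may decay slowly. A lower bound on $a$ uniform in $L$ is an assumption here. The nonreversible sublattice Metropolis sweep used in [1] is not covered. Finally, the lower bounds concern methods that observe only $Q$ and use only the properties defining $\mathcal C_a$. Further knowledge, such as a gap to the second mode, can permit smaller errors.

## References

[1] M. Kikuchi, N. Ito and Y. Okabe, *Statistical Dependence and Related Topics*, preprint OUCMT-94-2 (1994).

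[2] M. Kikuchi and N. Ito, J. Phys. Soc. Jpn. **62** (1993) 3052.

[3] H. Müller-Krumbhaar and K. Binder, J. Stat. Phys. **8** (1973) 1.

[4] D. Hsu, A. Kontorovich, D. A. Levin, Y. Peres and C. Szepesvári, arXiv:1708.07367.

[5] R. Combes and M. Touati, arXiv:1806.06047.

[6] M. L. Wagman, arXiv:2406.20009.

[7] J. Ostmeyer, A. Sen and C. Urbach, arXiv:2411.14981.

[8] S. Berg and H. Song, arXiv:2207.12705.

[9] K. Gupta and D. Vats, arXiv:2007.04229.

[10] S. Lawrence, arXiv:2408.11766; R. Abbott, S. Fields, W. I. Jay, P. Oare and M. Saccardi, arXiv:2605.20509; S. Mutzel and A. Tilloy, arXiv:2606.09791.

[11] H. J. Brown and Y. Grabovsky, arXiv:2401.15178.

[12] D. L. Donoho and R. C. Liu, Ann. Statist. **19** (1991) 633.

[13] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997).

[14] T. Coulhon and A. Sikora, Proc. London Math. Soc. **96** (2008) 507.

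[15] J. L. Lebowitz, Commun. Math. Phys. **35** (1974) 87.
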